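\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\nC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Affine cellularity in arbitrary rank]{Affine cellularity of affine Hecke algebras of type $\tilde C_n$ with arbitrary parameters}
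\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hecke algebras of types $\tilde C_n$ ($n\geq1$) and $\tilde G_2$ are proved to be affine cellular for all parameters and over every Noetherian domain. Over $\nC[v,v^{-1}]$, the non-extended Hecke algebras of types $\tilde A_n$ ($n\geq2$), $\tilde B_n$ ($n\geq3$), $\tilde D_n$, $\tilde E_6$ and $\tilde E_7$ are never affine cellular.
\end{abstract}

\maketitle

\section{Introduction}

A cellular structure in the sense of Graham and Lehrer \cite{GL} reduces the classification of simple modules to linear algebra, and it survives specialisation of the parameters. For Hecke algebras of finite Weyl groups, such structures are constructed in \cite{Mu,DJM,Ge}. Koenig and Xi \cite{KX} introduced the infinite-dimensional analogue, affine cellularity, and established it for extended affine Hecke algebras of type $A$; see also \cite{Be}.

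Guilhot and Miemietz \cite{GM} proved affine cellularity in types $\tilde B_2=\tilde C_2$ and $\tilde G_2$, over $\nC[v,v^{-1}]$ and for weight functions avoiding finitely many hyperplanes. In higher rank, the results known to us outside type $A$ concern single cells or homological analogues. Guilhot \cite{Gu} showed that the lowest two-sided ideal of an extended affine Hecke algebra is an affine cell ideal. Parkinson \cite{Pa} computed the asymptotic algebra of the second lowest cell in type $\tilde B_n$. Kato \cite{K2} obtained, by geometric methods, homological statements parallel to affine cellularity in type $BC$ with real parameters, and noted that affine cellularity itself was known there only in the case of \cite{GM}.

The following theorem removes the restrictions on the rank, the parameters and the base ring. By the Hecke algebra of $W$ we always mean that of the Coxeter group $W$, not of an extension of it. We write $\tilde C_1=\tilde A_1$.

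\begin{Th}\label{main}
Let $W$ be an irreducible affine Weyl group.
\begin{enumerate}
\item If $W$ is of type $\tilde C_n$ $(n\geq1)$ or $\tilde G_2$, then its Hecke algebra over any Noetherian domain, with any invertible parameters, is affine cellular with respect to $T_w\mapsto T_{w^{-1}}$.
\item If $W$ is of type $\tilde A_n$ $(n\geq2)$, $\tilde B_n$ $(n\geq3)$, $\tilde D_n$ $(n\geq4)$, $\tilde E_6$ or $\tilde E_7$, then its Hecke algebra over $\nC[v,v^{-1}]$ is not affine cellular, for any weight function and any involution.
\end{enumerate}
\end{Th}

In type $\tilde C_n$ the three parameters are independent, the cells are indexed by triples of partitions of total size $n$, and the commutative algebras attached to the cells are polynomial rings (Theorem \ref{typeC}). Part (2) shows that ``rank two'' in \cite{GM} cannot be taken to include $\tilde A_2$. We do not decide the two remaining types, $\tilde F_4$ and $\tilde E_8$.

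The proof in type $\tilde C_n$ uses neither Kazhdan--Lusztig cells nor machine computation. We construct an affine cellular basis of the polynomial part of the affine Hecke algebra of $GL_k$, lift it to filtered deformations, and find such deformations in the layers of a chain of ideals of the Hecke algebra of $W$. Type $\tilde G_2$ is deduced from \cite{GM} by letting one weight tend to infinity.

\section{Affine cellular algebras}

Let $\Bbbk$ be a Noetherian domain and $A$ a unital $\Bbbk$-algebra with an involution $\flat$, that is, a $\Bbbk$-linear anti-automorphism whose square is the identity.

\begin{Def}[{\cite[Definition 2.1]{KX}}]
A $\flat$-stable ideal $J$ is an \emph{affine cell ideal} if there are a finitely generated commutative $\Bbbk$-algebra $B$ with an involution $\nu$, a free $\Bbbk$-module $V$ of finite rank, and a $B$-linear left action of $A$ on $\Delta=V\otimes B$, such that
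$$J\cong\Delta\otimes_B\Delta'=V\otimes B\otimes V$$
as $A$-bimodules, with $\flat$ corresponding to $x\otimes b\otimes y\mapsto y\otimes\nu(b)\otimes x$. Here $\Delta'=B\otimes V$ is $\Delta$ with the action moved to the right by $\flat$.

The algebra $A$ is \emph{affine cellular} if it is a direct sum of $\flat$-stable $\Bbbk$-submodules $J'_1,\dots,J'_N$ such that each $J_l=J'_1\oplus\dots\oplus J'_l$ is an ideal and $J_l/J_{l-1}$ is an affine cell ideal of $A/J_{l-1}$.
\end{Def}

Since the chain splits over $\Bbbk$, affine cellularity is preserved by base change. We shall verify it in the following form, which makes sense over any commutative ring $R$.

\begin{Def}
A chain $0=J_0\subset\dots\subset J_N=A$ of $\flat$-stable ideals of an $R$-algebra is a \emph{cyclic cell chain} if for each $l$ there are an element $m\in J_l$, finite families $(d_\sigma)$ and $(b_1,\dots,b_r)$ in $A$, and an $R$-free algebra $B=R[t_1,\dots,t_r]/I$, such that the following hold modulo $J_{l-1}$.
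\begin{enumerate}
\item[\bf C1.] $m^\flat=m$, $\ b_im=mb_i^\flat$, $\ b_ib_jm=b_jb_im$, and $f(b)m=0$ for $f\in I$.
\item[\bf C2.] $Am$ is spanned by the $d_\sigma f(b)m$ with $f\in B$.
\item[\bf C3.] The $d_\sigma f(b)m\,d_\tau^\flat$, with $f$ in a basis of $B$, form a basis of $J_l/J_{l-1}$.
\end{enumerate}
\end{Def}

By {\bf C1}, a product $b_{i_1}\cdots b_{i_s}m$ lies in $mA$, is independent of the order of the $b_i$, and is fixed by $\flat$. In particular $f(b)m$ is well defined.

\begin{Lem}\label{criterion}
An algebra with a cyclic cell chain over a Noetherian domain $R$ of characteristic zero is affine cellular.
\end{Lem}

\begin{proof}
Work modulo $J_{l-1}$ and let $V$ be free on the indices $\sigma$. By {\bf C2} and {\bf C3} we have $\Delta:=Am\cong V\otimes B$. Here $t_i$ acts as right multiplication by $b_i^\flat$, so it commutes with $A$. The bimodule map $\Delta\otimes_B\Delta'\to J_l/J_{l-1}$, $am\otimes ma'\mapsto ama'$, is bijective by {\bf C3}. It is compatible with $\flat$ for $\nu=\mathrm{id}$.

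For the splitting, suppose inductively that $J_{l-1}$ has a basis permuted by $\flat$. The elements in {\bf C3} with $\sigma\neq\tau$ can be lifted in pairs exchanged by $\flat$. If $\xi$ lifts an element with $\sigma=\tau$, then $\xi^\flat-\xi\in J_{l-1}$ is anti-invariant. As $R$ has no $2$-torsion, it equals $\zeta-\zeta^\flat$ for some $\zeta\in J_{l-1}$, and $\xi+\zeta$ is an invariant lift. These lifts span the required $J'_l$.
\end{proof}

\section{Polynomial Hecke algebras and their deformations}

In this section $R$ is a Laurent polynomial ring over $\nZ$, one of whose variables is $v$. Our basis is modelled on that of Murphy \cite{Mu}. At $v=1$ and over $\nC$, the corresponding standard modules occur in Kato's Kostka systems \cite{K1,K2}, and they are the Schur--Weyl counterparts of Weyl modules for current algebras \cite{CL}. The strategy of combining an upper bound with a Cauchy identity is used for current algebras in \cite{BBCKL}.

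\subsection{Garnir elements}

Let $\cH(S_n)$ be the Hecke algebra with generators $T_1,\dots,T_{n-1}$ and quadratic relations $(T_j-v)(T_j+v^{-1})=0$. Let $\cP=\cP_n$ be generated by $\cH(S_n)$ and commuting elements $X_1,\dots,X_n$, subject to $T_jX_jT_j=X_{j+1}$ and $T_jX_c=X_cT_j$ for $c\neq j,j+1$. This is the polynomial part of the affine Hecke algebra of $GL_n$. It is a free left $R[X]$-module on the $T_w$, and
\begin{equation}\label{bern}
T_jf=(s_jf)T_j+(v-v^{-1})X_{j+1}\frac{f-s_jf}{X_{j+1}-X_j}\qquad(f\in R[X]).
\end{equation}
It is graded by $\deg X_c=1$, $\deg T_j=0$, and has an involution $\flat$ fixing the generators.

Compositions of $n$ may have zero parts, and $\eps_i$ denotes the $i$th unit vector. For a composition $\mu$ put $a_i=\mu_1+\dots+\mu_i$, and call the interval $[a_{i-1}+1,a_i]$ its $i$th \emph{row}. Let $S_\mu$ be the row stabiliser and set
$$x_\mu=\sum_{w\in S_\mu}v^{\ell(w)}T_w,\qquad \pi_\mu=\sum_{w\in S_\mu}v^{2\ell(w)},\qquad \Lambda_\mu=R[X]^{S_\mu}.$$
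Then $T_jx_\mu=x_\mu T_j=vx_\mu$ for $s_j\in S_\mu$, and $x_\mu^2=\pi_\mu x_\mu$. The ring $\Lambda_\mu$ commutes with $\cH(S_\mu)$. It is generated by the elementary symmetric polynomials $e^{(i)}_r=e^{(i)}_r(\mu)$ in the variables of row $i$. If $S_\beta\subset S_\alpha$, let $y_{\alpha/\beta}$ be the sum of $v^{\ell(w)}T_w$ over the minimal representatives of $S_\alpha/S_\beta$. Thus $x_\alpha=y_{\alpha/\beta}x_\beta=x_\beta y_{\alpha/\beta}^\flat$, and $y_{\alpha/\beta}y_{\beta/\gamma}=y_{\alpha/\gamma}$.

Given $j\geq1$ and $1\leq s\leq\mu_{j+1}$, let $\gamma=\mu+s(\eps_j-\eps_{j+1})$, and let $\beta$ be the common refinement of $\mu$ and $\gamma$. For $g\in\Lambda_\beta$ define the \emph{Garnir element}
$$\Gamma^\mu_{j,s}(g)=x_\gamma\,g\,y_{\mu/\beta}^\flat=y_{\gamma/\beta}\,g\,x_\mu .$$
Let $G_\mu\subset\cP x_\mu$ be the left ideal generated by all of these. It is a graded $(\cP,\Lambda_\mu)$-bimodule. To generate it as a bimodule, it suffices to take for $g$ the symmetric polynomials in the first $s$ variables of row $j+1$, since these generate $\Lambda_\beta$ over $\Lambda_\mu$.

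\subsection{Two adjacent rows}

\begin{Lem}\label{tworows}
Let $\mu$ be a composition, and put $p=\mu_i$ and $q=\mu_{i+1}$.
\begin{enumerate}
\item If $p<q$, then $x_\mu\in G_\mu$.
\item If $p\geq q$ and $r>p-q$, then $x_\mu e^{(i)}_r\equiv x_\mu f \pmod{G_\mu}$ for some $f$, homogeneous of degree $r$, in the ideal of $R[e^{(i)}_\bullet,e^{(i+1)}_\bullet]$ generated by the $e^{(i+1)}_j$ with $j\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The other rows contribute a factor commuting with everything below, so we assume $\mu=(p,q)$. For $0\leq s\leq q$ put $\gamma=(p+s,q-s)$ and $\beta=(p,s,q-s)$, and define
$$\Theta_s(f,g)=y_{\mu/\beta}\,f\,x_\gamma\,g\,y_{\mu/\beta}^\flat\in x_\mu\cP\cap\cP x_\mu\qquad(f,g\in\Lambda_\beta).$$
Then $\Theta_0(f,g)=x_\mu fg$, and $\Theta_s(f,g)\in G_\mu$ for $s\geq1$.

\emph{Step 1.} Let $\theta_j$ be the sum of $v^{\ell(w)}T_w$ over the $S_\mu$-double coset of those $w$ which send exactly $j$ entries of row $2$ into row $1$. We have
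$$\Theta_s(1,1)=\sum_{j\leq s}\binom{q-j}{s-j}_{v^2}\theta_j .$$
To check this we may take $v^2$ to be a prime power, and view $\cH(S_n)$ as the convolution algebra of invariant functions on pairs $(F,F')$ of complete flags. Then $\theta_j$ is the characteristic function of the condition $\dim(F_p+F'_p)=p+j$. The function $\Theta_s(1,1)=\pi_\beta^{-2}x_\mu x_\gamma x_\mu$ counts the subspaces of dimension $p+s$ containing $F_p+F'_p$. This proves the formula. Inverting it by the Gaussian binomial theorem gives
\begin{equation}\label{theta}
\theta_q=\sum_{s=0}^q(-1)^{q-s}v^{(q-s)(q-s-1)}\Theta_s(1,1)\equiv(-1)^qv^{q(q-1)}x_\mu\pmod{G_\mu}.
\end{equation}
If $p<q$ then $\theta_q=0$, which proves (1). Assume from now on that $p\geq q$.

\emph{Step 2.} Let $\fa=(X_{p+1},\dots,X_n)\subset R[X]$ and $I=x_\mu\cP\cap\cP x_\mu\cap\fa\cP$. Note that $\cH(S_\mu)\fa\cP\subset\fa\cP$ by \eqref{bern}. We claim that $\theta_qe^{(1)}_r\in I$ for $r>p-q$.

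We have $\theta_q\in\cH(S_\mu)T_wx_\mu$, where $w$ exchanges the intervals $[p-q+1,p]$ and $[p+1,n]$, preserving their orders. Each monomial of $e^{(1)}_r$ is divisible by some $X_c$ with $p-q<c\leq p$. Along a reduced expression of $w$ the entry $c$ only moves to the right. So the relations $T_jX_j=X_{j+1}T_j^{-1}$ give $T_wX_c\in X_{c+q}\cP$, and the claim follows.

\emph{Step 3.} By \eqref{theta} and Step 2, it remains to show that $I\subset G_\mu+x_\mu(\Lambda_\mu\cap\fa)$. We prove that $I$ is spanned by its elements $\Theta_s(f,g)$ with $f\in\Lambda_\beta\cap\fa$.

Let $0\neq h=\sum f_wT_w\in I$, so that all $f_w\in\fa$. Take $w$ of maximal length with $f_w\neq0$. The equations $T_jh=hT_j=vh$ for $j\neq p$ force $s_jw<w$ and $ws_j<w$. So $w$ is the longest element $w_s$ of the double coset defining some $\theta_s$. Consider the intervals
$$I_1=[1,s],\quad I_2=[s+1,p],\quad I_3=[p+1,n-s],\quad I_4=[n-s+1,n].$$
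The permutation $w_s$ exchanges $I_1$ and $I_4$, preserves $I_2$ and $I_3$, and is decreasing on each. Its length $\binom n2-(p-s)(q-s)$ determines $s$, so $w$ is unique.

Suppose that $j$ and $j+1$ lie in the same interval. Then $w':=s_jw=ws_{j'}$ with $j'\neq p$. The coefficient of $T_{w'}$ in $hT_{j'}=vh$ gives $f_w=vf_{w'}$. By \eqref{bern}, its coefficient in $T_jh=vh$ then gives
$$(f_w-s_jf_w)(v^{-1}X_{j+1}-vX_j)=0.$$
Hence $f_w\in\Lambda_{(s,p-s,q-s,s)}\cap\fa$.

Let $\sigma$ be the longest of the minimal representatives of $S_\mu/S_\beta$, and $w_\gamma$ the longest element of $S_\gamma$. Then $w_s=\sigma w_\gamma\sigma^{-1}$, and the lengths add because $\ell(\sigma)=s(q-s)$. Up to a power of $v$ we therefore have
$$\Theta_s(f,g)=\sigma(f)\cdot\sigma w_\gamma(g)\cdot T_{w_s}+\text{shorter terms}.$$
Here $\sigma(f)$ can be any element of $\Lambda_{(p,q-s,s)}\cap\fa$, and $\sigma w_\gamma(g)$ can be any symmetric polynomial in the variables of $I_1$. Such products span $\Lambda_{(s,p-s,q-s,s)}\cap\fa$. We can thus cancel the term $f_wT_w$ and conclude by induction on $\ell(w)$.
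\end{proof}

\subsection{Restriction}

For a partition $\mu$ of $n$ let
$$B_\mu=R[\,e^{(i)}_r\mid i\geq1,\ 1\leq r\leq\mu_i-\mu_{i+1}\,]\subset\Lambda_\mu .$$
This is a polynomial ring in $\mu_1$ variables. Put $c_a=T_{n-1}T_{n-2}\cdots T_a$, with $c_n=1$. Define families $\cD_\mu$ in $\cP_n$ by $\cD_\emptyset=\{1\}$ and
$$\cD_\mu=\{\,X_n^r\,d\,c_{a_i}\mid i\geq1,\ 0\leq r<\mu_i-\mu_{i+1},\ d\in\cD_{\mu-\eps_i}\,\}.$$
Taking $i$ to be the last row shows that $1\in\cD_\mu$.

\begin{Prop}\label{span}
For every partition $\mu$ we have $\cP x_\mu=G_\mu+\sum_{d\in\cD_\mu}d\,x_\mu B_\mu$.
\end{Prop}

\begin{proof}
The set $\{f\in\Lambda_\mu\mid x_\mu f\in G_\mu\}$ is an ideal. Modulo this ideal, Lemma \ref{tworows}(2) expresses each $e^{(i)}_r$ with $r>\mu_i-\mu_{i+1}$ through the $e^{(i)}_{r'}$ with $r'<r$ and the $e^{(i+1)}_j$. Hence $x_\mu\Lambda_\mu\subset x_\mu B_\mu+G_\mu$. It suffices to prove the statement with $\Lambda_\mu$ in place of $B_\mu$, which we do by induction on $n$.

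Let $\cP'=\cP_{n-1}[X_n]$. Then $\cP=\bigoplus_{b=1}^n\cP'c_b$. Put $F_a=\bigoplus_{b>a}\cP'c_b$. The braid relations and \eqref{bern} show that $F_a$ is stable under right multiplication by $R[X]$ and by $T_j$ for $j\neq a$, and that
\begin{equation}\label{slide}
c_ah\equiv\phi(h)c_a\pmod{F_a}
\end{equation}
for $h$ in the subalgebra generated by $R[X]$ and the $T_j$ with $j\neq a-1,a$. Here the homomorphism $\phi$ sends $X_a$ to $X_n$, lowers all indices greater than $a$ by one, and fixes the other generators.

Fix a nonempty row $i$, and put $a=a_i$ and $\nu=\mu-\eps_i$. If $a$ ends a row of a composition $\alpha$, let $\alpha^\circ$ be obtained by splitting off $a$ as a row of its own. With $\omega=y_{\mu/\mu^\circ}^\flat=1+vT_{a-1}+v^2T_{a-1}T_{a-2}+\cdots$ we have
\begin{equation}\label{branch}
c_ax_\mu=x_\nu c_a\omega=x_\nu\sum_{b\,\in\,\text{row }i}v^{a-b}c_b .
\end{equation}
This formula holds for compositions as well. Moreover $c_bx_\mu=v^{a-b}c_ax_\mu$ for $b$ in row $i$. Applying these formulas to all rows gives $F_a\cap\cP x_\mu=F_ax_\mu$. They also show that the $\cP'$-linear map
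$$\psi:\cP'x_\nu\longrightarrow\cP x_\mu/F_ax_\mu,\qquad\xi\longmapsto\xi c_a\omega,$$
has image $F_{a_{i-1}}x_\mu/F_ax_\mu$. By \eqref{slide}, $\psi(\xi\phi(f))=\psi(\xi)f$ for $f\in\Lambda_\mu$. Furthermore
\begin{equation}\label{elem}
e^{(i)}_r(\nu)=\sum_{j=0}^r(-X_n)^{r-j}\phi\big(e^{(i)}_j(\mu)\big),\qquad e^{(l)}_r(\nu)=\phi\big(e^{(l)}_r(\mu)\big)\quad(l\neq i),
\end{equation}
so that $\Lambda_\nu[X_n]=\phi(\Lambda_\mu)[X_n]$. Let $N$ be the preimage under $\psi$ of the image of $G_\mu$. As $X_n$ is central in $\cP'$, we see that $N$ is a $(\cP',\Lambda_\nu[X_n])$-bimodule.

\emph{Claim.} $G_\nu\subset N$.

\emph{Proof of Claim.} It is enough to consider $\xi=\Gamma^\nu_{j,s}(\phi(g))$, where $g$ is a symmetric polynomial in the first $s$ variables of row $j+1$ of $\mu$. Let $\eta=\Gamma^\mu_{j,s}(g)=x_\gamma gy_{\mu/\beta}^\flat$.

If $j\neq i$, then $a$ ends a row common to $\gamma$ and $\beta$; for $j=i-1$ this uses $s\leq\nu_i<\mu_i$. So $y_{\beta/\beta^\circ}=y_{\gamma/\gamma^\circ}$, and this element commutes with $g$. We have $\xi=\phi(x_{\gamma^\circ}gy_{\mu^\circ/\beta^\circ}^\flat)$ and
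$$x_{\gamma^\circ}\,g\,y_{\mu^\circ/\beta^\circ}^\flat\,\omega=x_{\gamma^\circ}\,g\,y_{\beta/\beta^\circ}^\flat\,y_{\mu/\beta}^\flat=\eta.$$
Hence $\xi c_a\omega\equiv c_a\eta\pmod{F_a}$ by \eqref{slide}.

If $j=i$, then row $i$ of $\gamma$ ends at $a+s$. Formula \eqref{branch} for $\gamma$ gives
$$c_ax_\gamma=v^sc_{a+s}x_\gamma\equiv v^{2s}x_{\gamma-\eps_i}c_a\omega\pmod{F_a}.$$
The element $gy_{\mu/\beta}^\flat$ only involves indices greater than $a$, so it commutes with $\omega$. By \eqref{slide} we get $c_a\eta\equiv v^{2s}\xi c_a\omega\pmod{F_a}$. This proves the claim.

Put $\delta=\mu_i-\mu_{i+1}$. If $\delta=0$, Lemma \ref{tworows}(1) gives $x_\nu\in G_\nu$, so $N=\cP'x_\nu$. If $\delta>0$, then $\nu$ is a partition and $\delta>\nu_i-\nu_{i+1}$. Lemma \ref{tworows}(2) for $\nu$ with $r=\delta$, together with \eqref{elem}, gives
$$x_\nu X_n^\delta\in N+\sum_{r<\delta}X_n^rx_\nu\phi(\Lambda_\mu).$$
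So the right hand side contains $x_\nu\Lambda_\nu[X_n]$. By the induction hypothesis, the image of $\psi$ is spanned modulo $G_\mu$ by the sets $X_n^rdc_ax_\mu\Lambda_\mu$ with $r<\delta$ and $d\in\cD_\nu$. Letting $i$ run through the rows finishes the proof.
\end{proof}

\subsection{A cellular basis}

Order partitions lexicographically. Let $J^{\geq\mu}$ and $J^{>\mu}$ be the ideals of $\cP$ generated by the $x_\kappa$ with $\kappa\geq\mu$ and $\kappa>\mu$ respectively.

\begin{Th}\label{typeA}
The ideals $J^{\geq\mu}$ form a cyclic cell chain of $\cP_n$, with $m=x_\mu$, with $B=B_\mu$, and with $\cD_\mu$ as the family $(d_\sigma)$.
\end{Th}

\begin{proof}
Condition {\bf C1} is clear. The element $x_\gamma$ in a Garnir element is conjugate, by some $T_w$, to $x_\kappa$, where $\kappa$ is the decreasing rearrangement of $\gamma$. Since $\kappa\geq\gamma>\mu$, we have $G_\mu\subset J^{>\mu}$. So Proposition \ref{span} gives {\bf C2}. Applying it on the right through $\flat$, and then on the left, shows that $J^{\geq\mu}/J^{>\mu}$ is spanned by the elements $dfx_\mu d'^\flat$, where $d,d'\in\cD_\mu$ and $f$ is a monomial in the generators of $B_\mu$.

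As $x_{(1^n)}=1$, these homogeneous elements together span $\cP$. It remains to count them in each degree. Put $D_\mu(z)=\sum_{d\in\cD_\mu}z^{\deg d}$, so that
$$D_\mu(z)=\sum_i\frac{1-z^{\mu_i-\mu_{i+1}}}{1-z}\,D_{\mu-\eps_i}(z).$$
Let $\mu'$ be the conjugate partition, $P_{\mu'}$ the Hall--Littlewood function with parameter $z$, and $p_1$ the first power sum. By the Pieri rule \cite[III (3.2)]{Ma}, the recursion says that $p_1^n=\sum_\mu D_\mu(z)P_{\mu'}$. For the scalar product of \cite[III.4]{Ma} the $P_{\mu'}$ are orthogonal, and
$$\langle P_{\mu'},P_{\mu'}\rangle=\prod_i\prod_{r=1}^{\mu_i-\mu_{i+1}}\frac1{1-z^r},\qquad\langle p_1^n,p_1^n\rangle=\frac{n!}{(1-z)^n}.$$
These are the Hilbert series of $B_\mu$ and of $\cP$. Our spanning family therefore has, in each degree, as many members as the rank of $\cP$. Hence it is a basis, and {\bf C3} holds.
\end{proof}

\subsection{Filtered deformations}

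Filtrations are increasing, exhaustive and indexed by $\nN$.

\begin{Prop}\label{lift}
Let $R'$ be a commutative $R$-algebra which is torsion-free over $R$. Let $E$ be a filtered $R'$-algebra with $\gr E=R'\otimes\cP_n$. Assume that
\begin{enumerate}
\item $E$ has an $R'$-linear involution $\natural$ which preserves the filtration and induces $\flat$;
\item each $X_jX_{j+1}\cdots X_n$ has a lift $\Pi_j\in E$ commuting with all $T_i$ for $i\neq j-1$.
\end{enumerate}
Then the ideals $\tilde J^{\geq\mu}=\sum_{\kappa\geq\mu}Ex_\kappa E$ form a cyclic cell chain over $R'$, with $m=x_\mu$, with $B=R'\otimes B_\mu$, and with arbitrary lifts $\tilde d$ of the $d\in\cD_\mu$ as the family $(d_\sigma)$.
\end{Prop}

\begin{proof}
We first lift the generators of $B_\mu$ by means of relative norms (compare \cite{Jo}). For $1\leq r\leq n-j+1$ consider
$$\sum_w\Pi^{(w)},\qquad\Pi^{(w)}=(T_w^\flat)^{-1}\,\Pi_{n-r+1}\,T_w^{-1},$$
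where $w$ runs over the minimal representatives of $S_{[j,n]}/(S_{[j,n-r]}\times S_{[n-r+1,n]})$. The leading term of $\Pi^{(w)}$ is $\prod_{c>n-r}X_{w(c)}$, so the sum lifts $e_r(X_j,\dots,X_n)$. It commutes with $T_i$ for $i\neq j-1$. This is clear for $i<j-1$. For $i\geq j$, the representatives fall into singletons with $s_iw=ws_{i'}$, $i'\neq n-r$, and pairs $w<s_iw$. For a singleton, $\Pi^{(w)}$ commutes with $T_i$. For a pair, $\Pi^{(w)}+T_i^{-1}\Pi^{(w)}T_i^{-1}$ does so by the quadratic relation.

The polynomials $e_r(X_j,\dots,X_n)$, with $j$ the first entry of a row, generate $\Lambda_\mu$. So the generators of $B_\mu$ have lifts $b_1,\dots,b_{\mu_1}$ commuting with $x=x_\mu$.

We now argue by descending induction on $\mu$, assuming that $\gr\tilde J^{>\mu}=R'\otimes J^{>\mu}$. Put $\bar E=E/\tilde J^{>\mu}$. Let $\xi\in\bar E$ satisfy $\xi x=\pi_\mu\xi$. Its leading term $\bar\xi$ satisfies $\pi_\mu\bar\xi\in(\gr\bar E)x$. By Theorem \ref{typeA}, $(\gr\bar E)x$ is spanned by the elements $dfx$, which are part of an $R'$-basis of $\gr\bar E$. Since $R'$ is torsion-free, $\bar\xi$ itself lies in their span. Induction on the degree shows that $\bar Ex$ is spanned by the $\tilde df(b)x$, with $f$ an ordered monomial.

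Next we use Gelfand's trick. Let $Z=\{\xi\in\bar E\mid x\xi=\xi x=\pi_\mu\xi\}$. The same argument puts the leading term of any element of $Z$ in $(\gr\bar E)x\cap x(\gr\bar E)=R'\otimes B_\mu x$, on which $\flat$ is the identity. Hence $Z$ contains no nonzero anti-invariant element. As $Z$ is $\natural$-stable, $\natural$ fixes it pointwise. Since $b_ix$ and $b_ib_jx$ lie in $Z$, we obtain
$$b_ix=xb_i^\natural,\qquad b_ib_jx=xb_j^\natural b_i^\natural=b_jb_ix .$$
Thus {\bf C1} and {\bf C2} hold, and $\bar Ex\bar E$ is spanned by the $\tilde df(b)x\tilde d'^\natural$. Their leading terms form a basis of $R'\otimes(J^{\geq\mu}/J^{>\mu})$. This gives both {\bf C3} and $\gr\tilde J^{\geq\mu}=R'\otimes J^{\geq\mu}$.
\end{proof}

\section{Main result}

In Sections \ref{desc}--\ref{result}, $W$ is of type $\tilde C_n$, with generators $s_0,\dots,s_n$ numbered along the diagram, and $R=\nZ[v^{\pm1},v_0^{\pm1},v_n^{\pm1}]$. The Hecke algebra $\cH$ has quadratic relations $(T_i-v_i)(T_i+v_i^{-1})=0$, where $v_i=v$ for $0<i<n$. Its involution $\flat$ fixes each $T_i$. The other types are treated in Section \ref{remaining}.

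\subsection{Description of $\cH$}\label{desc}

Let $\cH_0$ be generated by $T_1,\dots,T_n$. For $1\leq i\leq n$ put
\begin{gather*}
L_i=T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1},\qquad M_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_i,\\
Y_i=T_{i-1}^{-1}\cdots T_1^{-1}T_0T_1\cdots T_{i-1}M_i .
\end{gather*}
Thus $T_iY_{i+1}T_i=Y_i$. We use the Bernstein presentation \cite[\S3]{L2} in the following form. The $Y_i$ commute, and $\cH=\bigoplus_{\ba\in\nZ^n}\cH_0Y^\ba$. Let $s_1,\dots,s_n$ act on $\nZ^n$ by the usual signed permutations. For $1\leq j\leq n$, the element $T_jY^\ba-Y^{s_j\ba}T_j$ is an $R$-linear combination of monomials with exponents on the segment $[\ba,s_j\ba]$, and it is zero if $s_j\ba=\ba$.

Write $|\ba|$ for the sum of the absolute values of the coordinates. Then
$$\cH_{\leq r}=\bigoplus_{|\ba|\leq r}\cH_0Y^\ba$$
is an algebra filtration. It is $\flat$-stable, because $\cH_{\leq r}=(\cH_0+\cH_0T_0\cH_0)^r$ for $r\geq1$. The Hilbert series of $\gr\cH$ is $2^nn!\,(1+z)^n/(1-z)^n$.

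\subsection{The elements $u_k$}\label{uk}

The $L_i$ commute with one another. For $j\geq1$, the generator $T_j$ commutes with $L_i$ if $i\neq j,j+1$; if $j<n$ it also commutes with symmetric polynomials in $L_j,L_{j+1}$. Following Dipper and James \cite{DJ}, set
$$u_k=\prod_{i=1}^k(L_i+v_0^{-1})\quad(0\leq k\leq n),\qquad u_{n+1}=0 .$$
Then $u_k^\flat=u_k$, the element $u_k$ commutes with $T_j$ for $j\neq k$, and $T_0u_k=v_0u_k$ if $k\geq1$. The ideals $I_k=\cH u_k\cH$ form a chain $0=I_{n+1}\subset I_n\subset\dots\subset I_0=\cH$.

Fix $k$. Let $\cK=\cK_k$ be generated by $T_{k+1},\dots,T_n$; it is a Hecke algebra of type $B_{n-k}$. We have $\cH_0=\bigoplus_{g\in\cX_k}T_g\cH(S_k)\cK$, where $\cX_k$ is a set of $2^k\binom nk$ minimal coset representatives.

Let $w_0$ be the longest element of $S_k$, and put $X_i=T_{w_0}Y_{k+1-i}T_{w_0}^{-1}$ for $1\leq i\leq k$. These elements and $T_1,\dots,T_{k-1}$ satisfy the relations of $\cP_k$ and commute with $\cK$. They identify $\cP_k\otimes\cK$ with a subalgebra of $\cH$, whose component of degree $r$ is
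$$\bigoplus_{\ba\in\nN^k,\ |\ba|=r}\cH(S_k)\,\cK\,Y^\ba .$$
This subalgebra does not commute with $u_k$. We shall deform it inside the subalgebra
$$\cE=\{h\in\cH\mid hu_k\in u_k\cH\},$$
which contains $\cH(S_k)$ and $\cK$.

\begin{Lem}\label{Pi}
For $1\leq j\leq k$ there is $\Pi_j\in\cE$ with $\Pi_j\equiv X_j\cdots X_k\pmod{\cH_{\leq k-j}}$, which commutes with $\cK$ and with $T_i$ for $1\leq i<k$, $i\neq j-1$. Moreover $\Pi_ku_k=u_k\Pi_k^\flat$.
\end{Lem}

\begin{proof}
Since $Y_1$ commutes with $T_2,\dots,T_{k-1}$, we have
$$X_k=(T_{k-1}\cdots T_1)Y_1(T_{k-1}\cdots T_1)^{-1}=L_kM_k.$$
Hence $X_i=L_iN_i$, where $N_i=(T_i\cdots T_{k-1})M_k(T_i\cdots T_{k-1})^{-1}\in\cH_0$ commutes with $L_1,\dots,L_{i-1}$. It follows that $X_k\cdots X_j=L_k\cdots L_j\,N$ with $N=N_k\cdots N_j$. Both $X_k\cdots X_j$ and the unit $L_k\cdots L_j$ commute with $\cK$ and the stated $T_i$, so $N$ does too.

Put $u'=\prod_{i=j}^k(L_i+v_0^{-1})$ and $\Pi_j=u'N$. The congruence and the commutation properties follow. Since $N$ commutes with $u_{j-1}$, we have $\Pi_ju_k=u'Nu_{j-1}u'=u_kNu'$. For $j=k$ we have $N=M_k=N^\flat$, so $Nu'=\Pi_k^\flat$.
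\end{proof}

Choose a homogeneous basis of $\cP_k$. Write each basis element $e$ as a linear combination of words in the $T_i$ and $X_k$, each containing $X_k$ exactly $\deg e$ times. Let $\tilde e\in\cE$ be obtained by replacing $X_k$ with $\Pi_k$. Then $\tilde e$ commutes with $\cK$, and $\tilde e\equiv e\pmod{\cH_{\leq\deg e-1}}$. Put $U_{\leq r}=\sum_{\deg e\leq r}\tilde e\,\cK$ and $U=\bigcup_rU_{\leq r}$. By Lemma \ref{Pi},
\begin{equation}\label{pass}
U_{\leq r}u_k\subset u_k\cH_{\leq r}.
\end{equation}

\subsection{Properties of the ideals $I_k$}

\begin{Lem}\label{left}
We have $\cH_{\leq r}u_k\subset\sum_{g\in\cX_k}T_gU_{\leq r}u_k+\cH_{\leq r-1}u_{k+1}\cK$, where $\cH_{\leq-1}=0$.
\end{Lem}

\begin{proof}
We use induction on $r$, and consider $\cH_0Y^\ba u_k$ with $|\ba|=r$. If $\ba\in\nN^k\times\{0\}$, then $\cH_0Y^\ba\subset\sum_gT_gU_{\leq r}+\cH_{\leq r-1}$ and we are done. Otherwise $Y^\ba=Y^{\ba'}Y$ with $|\ba'|=r-1$, where $Y=Y_i^{-1}$ with $i\leq k$, or $Y=Y_i^{\pm1}$ with $i>k$. It suffices to show that
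$$Yu_k\in\cH_0u_k+\cH_0u_{k+1}\cK .$$
Put $V_i=T_0T_1\cdots T_{i-1}$. Then $Y_i^{-1}\in\cH_0V_i+\cH_0$ and $Y_i\in\cH_0V_iM_i$. If $i\leq k$, then $V_iu_k=v_0T_1\cdots T_{i-1}u_k$. If $i>k$, then $V_i\in\cH_0L_{k+1}\cK$ and $M_i\in\cK$. In this case we use that $\cK$ commutes with $u_k$ and that $L_{k+1}u_k=u_{k+1}-v_0^{-1}u_k$.
\end{proof}

\begin{Prop}\label{layers}
The elements $T_g\,\tilde e\,c\,u_kT_{g'}^\flat$, where $g,g'\in\cX_k$, $e$ runs over the chosen basis of $\cP_k$, and $c$ runs over a basis of $\cK$, form a basis of $I_k/I_{k+1}$.
\end{Prop}

\begin{proof}
Put $I_{k,r}=\sum_{a+b+k\leq r}\cH_{\leq a}u_k\cH_{\leq b}\subset\cH_{\leq r}$. Applying $\flat$ to Lemma \ref{left} and to \eqref{pass} gives
$$u_k\cH_{\leq b}\subset\sum_{g'}\cH_{\leq b}u_kT_{g'}^\flat+\cK u_{k+1}\cH_{\leq b-1}.$$
A second use of Lemma \ref{left} yields
$$I_{k,r}\subset\sum_{g,g'}T_gU_{\leq r-k}u_kT_{g'}^\flat+I_{k+1,r}.$$
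So the stated elements span $I_k/I_{k+1}$. Moreover, as $k$ varies, those with $\deg e+k\leq r$ span $I_{0,r}=\cH_{\leq r}$. Their generating function with respect to $\deg e+k$ is
$$\sum_{k=0}^n4^k\binom nk^2\frac{k!\,z^k}{(1-z)^k}\,2^{n-k}(n-k)!=n!\Big(2+\frac{4z}{1-z}\Big)^n=2^nn!\,\frac{(1+z)^n}{(1-z)^n}.$$
This is the Hilbert series of $\gr\cH$. Hence the elements for all $k$ form a basis of $\cH$, and the assertion follows.
\end{proof}

The set $\{h\in\cE\mid hu_k\in I_{k+1}\}$ is a two-sided ideal of $\cE$. Let $E$ be the quotient. Since $\cE u_k=\cH u_k\cap u_k\cH$ is $\flat$-stable, the rule
\begin{equation}\label{nat}
h^\natural u_k\equiv u_kh^\flat\pmod{I_{k+1}}
\end{equation}
defines an involution $\natural$ of $E$. We filter $E$ by the images of the $\cE\cap\cH_{\leq r}$.

\begin{Prop}\label{E}
The map $U_{\leq r}\to E_{\leq r}$ is bijective. We have $\gr E\cong\cP_k\otimes\cK$ as algebras, and $\Pi_j$ lifts $X_j\cdots X_k$. The involution $\natural$ preserves the filtration and induces $\flat\otimes\flat$.
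\end{Prop}

\begin{proof}
Injectivity follows from Proposition \ref{layers}. For surjectivity we work modulo $I_{k+1}$. By Lemma \ref{left} and Proposition \ref{layers}, each element of $I_k$ is uniquely a sum $\sum_g\xi_gT_g^\flat$ with $\xi_g\in\cH u_k$. Applying $\flat$, each is also uniquely a sum $\sum_gT_g\xi_g$ with $\xi_g\in u_k\cH$. Let $h\in\cE\cap\cH_{\leq r}$, and use Lemma \ref{left} to write $hu_k=\sum_gT_gh_gu_k$ with $h_g\in U_{\leq r}$. Both $hu_k$ and the $h_gu_k$ lie in $u_k\cH$. Uniqueness gives $hu_k=h_1u_k$, as required.

Two elements of $\cE\cap\cH_{\leq r}$ which are congruent modulo $\cH_{\leq r-1}$ have the same class in $\gr_rE$. Hence the linear bijection $\cP_k\otimes\cK\to\gr E$ given by $e\otimes c\mapsto\tilde ec$ is multiplicative, and $\Pi_j$ has the stated leading term. Finally, $\natural$ fixes $\Pi_k$ and the $T_i$ with $i\neq0,k$, and $E_{\leq r}$ is spanned by words in these elements containing $\Pi_k$ at most $r$ times.
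\end{proof}

\subsection{Main result}\label{result}

We recall the cellular basis of $\cK$ from \cite[Theorem 3.26]{DJM}. For each bipartition $\lambda$ of $n-k$ there is an element $m_\lambda=m_\lambda^\flat$ of $\cK$, and for each standard $\lambda$-tableau $\mathfrak s$ an element $T_{\mathfrak s}$, equal to $1$ for the initial tableau, such that the $T_{\mathfrak s}m_\lambda T_{\mathfrak t}^\flat$ form a cellular basis for the dominance order. Refining this order to a total order gives a cyclic cell chain $(\cK^{\geq\lambda})$ with $B=R$. Let $f^\lambda$ be the number of standard $\lambda$-tableaux.

\begin{Th}\label{typeC}
The algebra $\cH$ has a cyclic cell chain indexed by the triples $(k,\lambda,\mu)$, where $0\leq k\leq n$, $\lambda$ is a bipartition of $n-k$ and $\mu$ is a partition of $k$. The triples are taken in decreasing lexicographic order. The layer $(k,\lambda,\mu)$ is generated by
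$$m=x_\mu\,m_\lambda\,u_k .$$
Its algebra $B$ is a polynomial ring over $R$ in $\mu_1$ variables, and its module $V$ has rank
$$2^k\binom nk\,\frac{k!}{\prod_j\mu'_j!}\,f^\lambda .$$
\end{Th}

\begin{proof}
Fix $k$ and let $R'$ be the centre of $\cK$. Over the fraction field of $R$, the algebra $\cK$ is split semisimple and its cell layers are its simple factors. So $\flat$ fixes $R'$ pointwise.

We have $E=\bigoplus_e\tilde e\,\cK$, and the $\tilde e$ commute with $\cK$. Hence the centraliser of $\cK$ in $E$ is $E'=\bigoplus_e\tilde eR'$, and $E=E'\otimes_{R'}\cK$. The algebra $E'$ is $\natural$-stable, contains the $\Pi_j$, and satisfies $\gr E'=R'\otimes\cP_k$. Proposition \ref{lift} therefore gives a cyclic cell chain $(\tilde J^{\geq\mu})$ of $E'$ over $R'$.

The layers of this chain are free over $R'$. So the $\natural$-stable ideals $E\cK^{>\lambda}+\tilde J^{\geq\mu}\cK^{\geq\lambda}$ form a chain in $E$ with layers
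$$(\tilde J^{\geq\mu}/\tilde J^{>\mu})\otimes_{R'}(\cK^{\geq\lambda}/\cK^{>\lambda}).$$
Such a layer has the $R$-basis $(\tilde dT_{\mathfrak s})f(b)\,x_\mu m_\lambda\,(\tilde d'T_{\mathfrak t})^\natural$, with $f$ a monomial. Since $E'$ and $\cK$ commute and $R'\subset\cK$, conditions {\bf C1} and {\bf C2} for $x_\mu m_\lambda$ follow from those for $x_\mu$ and $m_\lambda$. We have obtained a cyclic cell chain of $E$ over $R$.

It remains to transfer it to $\cH$. Work modulo $I_{k+1}$. By Lemma \ref{left} and Propositions \ref{layers} and \ref{E},
\begin{equation}\label{inflate}
\cH u_k=\bigoplus_gT_gEu_k,\qquad I_k=\bigoplus_{g,g'}T_gEu_kT_{g'}^\flat,
\end{equation}
each summand being a copy of $E$. If $h\in E$, then $hu_k=u_kh'$ for some $h'\in\cH$, and so
$$\cH hu_k=\cH u_kh'=\bigoplus_gT_gEhu_k .$$
Consequently, for a $\natural$-stable ideal $\mathfrak j$ of $E$, the module $\bigoplus_{g,g'}T_g\,\mathfrak j\,u_kT_{g'}^\flat$ is a $\flat$-stable left ideal, hence a two-sided ideal. The chain of $E$ thus gives a chain between $I_{k+1}$ and $I_k$. Choose representatives in $\cE$ of the $\tilde d$ and the $b_i$, and take the $T_g\tilde dT_{\mathfrak s}$ as the family $(d_\sigma)$. For $m=x_\mu m_\lambda u_k$, condition {\bf C1} follows from \eqref{nat}, condition {\bf C2} from the last display, and condition {\bf C3} from \eqref{nat} and \eqref{inflate}.

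Finally, at $z=1$ the function $P_{\mu'}$ is the monomial symmetric function. Hence $|\cD_\mu|=D_\mu(1)=k!/\prod_j\mu'_j!$, which gives the rank of $V$.
\end{proof}

\subsection{Remaining cases}\label{remaining}

Let $W$ be of type $\tilde G_2$, with $s_1s_2$ of order $6$ and $s_2s_3$ of order $3$. Let $\cH$ be its Hecke algebra over $R=\nZ[v_1^{\pm1},v^{\pm1}]$, where $v_1$ is the parameter of $s_1$. For $a\geq3$ let $\mathrm{sp}_a$ be the specialisation $v_1\mapsto v^a$ to $\nC[v,v^{-1}]$. We need the following results of \cite[\S\S4.1--4.4 and \S5]{GM} on the specialised algebras and their Kazhdan--Lusztig bases $(C_w)$. They rest in part on a computer calculation.

\begin{enumerate}
\item[(a)] The complement of $W'=\langle s_2,s_3\rangle$ is a union of four two-sided cells $\Gamma$. To each are attached an involution $w_\Gamma\in W$, a finite set $\cZ\subset W$ containing $1$, a set $T\subset W$ of one or two elements $t$ with $tw_\Gamma$ an involution, and an algebra $B$. This algebra is the polynomial ring on $T$, with the relation $t^2=1$ imposed in one case. Its basis monomials are identified with elements $\tau\in W$, and $(z,\tau,z')\mapsto z^{-1}\tau w_\Gamma z'$, with $z,z'\in\cZ$, is a length-additive bijection onto $\Gamma$. These data do not depend on $a$.
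\item[(b)] For $y\in\cZ^{-1}\cup T$ we have $C_{yw_\Gamma}=\bP(y)C_{w_\Gamma}$, where $\bP(y)-T_y$ is a combination of elements $T_x$ with $\ell(x)<\ell(y)$ and $\ell(xw_\Gamma)=\ell(x)+\ell(w_\Gamma)$.
\item[(c)] Modulo the cells below $\Gamma$, conditions {\bf C1}--{\bf C3} hold for the span of $\{C_w\mid w\in\Gamma\}$, with $m=C_{w_\Gamma}$, $d_z=\bP(z^{-1})$ and $b_t=\bP(t)$.
\end{enumerate}

\begin{Prop}\label{typeG}
The algebra $\cH$ has a cyclic cell chain over $R$.
\end{Prop}

\begin{proof}
Order the monomials $v_1^iv^j$ lexicographically in $(i,j)$. Let $\cH_{<0}$ be the $\nZ$-span of the products of monomials smaller than $1$ with the $T_w$. By \cite{L1}, for each $w$ there is a unique bar-invariant $C_w\in T_w+\cH_{<0}$. For fixed $w$ and large $a$, the element $\mathrm{sp}_a(C_w)$ satisfies the conditions defining the Kazhdan--Lusztig element of the specialised algebra, and so equals it. We shall repeatedly use that an element of $R$ killed by infinitely many $\mathrm{sp}_a$ is zero.

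The homomorphism $\chi:\cH\to\cH(W')$ which fixes $T_2,T_3$ and sends $T_1$ to $-v_1^{-1}$ commutes with the bar involution. For $w\notin W'$, the element $\chi(C_w)$ is bar-invariant and lies in $\cH_{<0}$, so it vanishes. Thus $\ker\chi$ is spanned by the $C_w$ from the four cells. The Murphy basis \cite{Mu} gives a cyclic cell chain of the quotient $\cH(W')$.

Restrict $a$ to an infinite set on which a single total order of the four cells refines the Kazhdan--Lusztig order. Each structure constant specialises correctly for large $a$. Hence the initial segments of this order span $\flat$-stable ideals of $\cH$.

Fix $\Gamma$, and let $\cX=\{x\in W\mid\ell(xw_\Gamma)=\ell(x)+\ell(w_\Gamma)\}$. The $T_xC_{w_\Gamma}$ with $x\in\cX$ and the $T_w$ with $w\notin\cX w_\Gamma$ form a basis of $\cH$. Expanding $C_{yw_\Gamma}$ in it and specialising shows that (b) holds over $R$, with elements $\bP(y)$ which specialise to the given ones for large $a$. Define $m$, $d_z$ and $b_t$ as in (c).

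By length-additivity, $d_z\tau(b)m\,d_{z'}^\flat$ equals $C_{z^{-1}\tau w_\Gamma z'}$ plus shorter terms. This gives {\bf C3}. Conditions {\bf C1} and {\bf C2} say that certain coefficients of certain elements vanish in the basis of {\bf C3}. By (c), each such coefficient is killed by infinitely many $\mathrm{sp}_a$, so it is zero.
\end{proof}

We turn to the obstruction. Write an irreducible affine Weyl group as $W=Q\rtimes W_0$, where $Q$ is the lattice spanned by the coroot system $\Phi^\vee$. Put $S=\nC[Q]$. The centre of $\nC[W]$ is $Z=S^{W_0}$.

\begin{Prop}\label{obstruction}
If $\nC[W]$ has a nonzero affine cell ideal, for some involution, then $Z$ is a regular ring.
\end{Prop}

\begin{proof}
Let $J\cong V\otimes B\otimes V$ be such an ideal, and let $F$ be the fraction field of $Z$. The algebra $\nC[W]$ is finite and torsion-free over $Z$, and $F\otimes_Z\nC[W]$ is central simple over $F$. So every bimodule endomorphism of $J$ is multiplication by an element of $F$. That element is integral over the normal ring $Z$, hence lies in $Z$.

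The algebra $B$ acts faithfully on $J$ by bimodule endomorphisms, so $B\subset Z$. Conversely, view $J$ as the set of square matrices over $B$. An element of $Z$ acts both as left multiplication by a matrix and as right multiplication by a matrix, so it acts as a scalar in $B$. Therefore $B=Z$, and $J$ is free of finite rank over $Z$.

The invariant ring $Z$ is Cohen--Macaulay and $S$ is finite over it. Hence $J$ is a maximal Cohen--Macaulay module over the regular domain $S$. It is thus projective, and faithfully flat, over $S$. As $J$ is flat over $Z$, it follows that $S$ is flat over $Z$. Regularity descends along the faithfully flat extension $Z\subset S$.
\end{proof}

The next lemma is contained in Steinberg's classification \cite{St}. We include the short argument.

\begin{Lem}\label{singular}
For the types in Theorem \ref{main}(2), the ring $Z$ is not regular.
\end{Lem}

\begin{proof}
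Let $h$ be the Coxeter number, and let $t\in\mathrm{Hom}(Q,\nC^\times)$ send every simple coroot to $\zeta=e^{2\pi i/h}$. The set $\Sigma=\{\alpha\in\Phi^\vee\mid t(\alpha)=\zeta\}$ consists of the simple roots and the lowest root of $\Phi^\vee$. So the stabiliser $\Omega$ of $t$ in $W_0$ is the stabiliser of $\Sigma$. This is the fundamental group, acting on the completed Dynkin diagram of $\Phi^\vee$ \cite[VI, \S2.3]{Bo}.

The space $Q\otimes\nC$ is the quotient of the permutation module $\nC^\Sigma$ by a trivial submodule. An element of $\Omega$ is therefore a reflection only if it acts on $\Sigma$ as a transposition. In our cases $\Phi^\vee$ is of type $A_n$ ($n\geq2$), $C_n$ ($n\geq3$), $D_n$, $E_6$ or $E_7$. By the tables of \cite{Bo}, $\Omega$ is nontrivial and each of its nontrivial elements moves at least three nodes. By the Chevalley--Shephard--Todd theorem, $\mathrm{Spec}\,Z$ is singular at the image of $t$.
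\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{typeC}, Proposition \ref{typeG} and Lemma \ref{criterion}, the Hecke algebras of types $\tilde C_n$ and $\tilde G_2$ are affine cellular over the rings $R$ above. Every algebra in part (1) is obtained from these by base change.

If an algebra in part (2) were affine cellular, then so would be its specialisation $\nC[W]$ at $v=1$. The first nonzero ideal of a cell chain of $\nC[W]$ would contradict Proposition \ref{obstruction} and Lemma \ref{singular}. \qed

\medskip

Idempotence of the layers is left open in \cite[\S4.6]{GM}. Over a field, the form of our generators gives the following.

\begin{Cor}
Let $\Bbbk$ be a field, and consider a Hecke algebra of type $\tilde C_n$ over $\Bbbk$ whose finite parabolic subalgebras are semisimple. Then each layer in Theorem \ref{typeC} is generated by an idempotent. If $\Bbbk$ is algebraically closed, the simple modules are parametrised by $\bigsqcup_{(k,\lambda,\mu)}\Bbbk^{\mu_1}$.
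\end{Cor}

\begin{proof}
The element $x_\mu m_\lambda u_k$ lies in the semisimple subalgebra generated by the $T_i$ with $i\neq k$. So it generates the same ideal as some idempotent. Multiplication in a layer $V\otimes B\otimes V$ is given by a $B$-valued bilinear form on $V$. By \cite{KX}, the simple modules correspond to the pairs consisting of a layer and a maximal ideal of $B$ not containing all values of this form. As each layer equals its square, these values generate $B$. So every maximal ideal occurs.
\end{proof}

\section{Examples}

For $n=1$ there are three layers. The one with $k=1$ has $m=T_0+v_0^{-1}$, $b=mT_1$ and $(d_\sigma)=(1,T_1)$. The other two come from the quotient $\cH/I_1\cong\cH_0$.

For $n=2$ and $n=3$, Theorem \ref{typeC} gives $9$ and $22$ layers. Those with $k=0$ are the $5$, respectively $10$, cells of the finite Hecke algebra $\cH_0$. The others are listed below, with one rank for each bipartition $\lambda$.
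$$\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|l|}\hline
n&\mu&B&\text{ranks of }V\\\hline
2&(2)&R[t_1,t_2]&8\\
 &(1,1)&R[t]&4\\
 &(1)&R[t]&4,\ 4\\\hline
3&(3)&R[t_1,t_2,t_3]&48\\
 &(2,1)&R[t_1,t_2]&24\\
 &(1,1,1)&R[t]&8\\
 &(2)&R[t_1,t_2]&24,\ 24\\
 &(1,1)&R[t]&12,\ 12\\
 &(1)&R[t]&6,\ 6,\ 12,\ 6,\ 6\\\hline
\end{array}$$
For $n=2$ these ranks and algebras agree with those found from Kazhdan--Lusztig cells in the zones $A_1$ and $C_3$ of \cite[Appendix A]{GM}, where the weight of one end node is large. Our chain does not depend on the parameters, so for other weights it will in general differ from the Kazhdan--Lusztig chain.

\end{document}
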